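\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{How often does an odd prime divide a weighted Catalan number?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Attach the weight $b(h)$ to each ascent of a Dyck path that starts at height $h$, multiply along the path, and sum over all paths of length $2n$. The result is the weighted Catalan number $C_n^b$. Postnikov and Sagan gave a condition under which $C_n^b$ and the Catalan number $C_n$ contain the same power of $2$, and asked what happens at odd primes. We show that the answer is governed by the symmetry
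$$b(h)=b(-3-h).$$
If $p$ is odd, $b$ is $p$-adically continuous, and $C_n^b$ always contains the same power of $p$ as $C_n$, then $b$ has this symmetry and is a nonzero constant modulo $p$. The converse holds under a Lipschitz condition, and for polynomials with integer coefficients we obtain a complete classification. For weights that are not constant modulo $p$, the same symmetry controls an analogue of the Alter--Kubota blocks of zeros and the density of the $n$ with $p^k\mid C_n^b$.
\end{abstract}

\section{Introduction}

The divisibility of the {\it Catalan numbers\/}
$$C_n=\frac1{n+1}\binom{2n}{n}$$
by a prime can be read off from their product formula. Throughout, $p$ is an odd prime and $\xi(m)$ is the exponent of $p$ in $m$. By Kummer's rule, $\xi\bigl(\binom{2n}{n}\bigr)$ counts the $a\ge1$ for which $n\bmod p^a$ exceeds $p^a/2$. Also $\xi(n+1)$ counts those for which this residue is $p^a-1$. Subtracting gives the following classical result.

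\begin{theorem}\label{kummer}
The exponent $\xi(C_n)$ is the number of integers $a\ge1$ such that
$$\frac{p^a+1}{2}\le (n\bmod p^a)\le p^a-2.$$
\end{theorem}

So the Catalan sequence has long blocks of zeros modulo $p$ and its powers. Alter and Kubota~\cite{ak} studied these blocks, and Deutsch and Sagan~\cite{ds} found all the residues modulo $3$. We will use three consequences of the theorem.
\begin{enumerate}
\item[(C1)] If $A\ge1$ and $2n<p^A$, then $\xi(C_n)<A$.
\item[(C2)] For each $K$ there are arbitrarily long runs of consecutive $n$ with $p^K\mid C_n$. (Look just below a large power of $p$.)
\item[(C3)] If $n+1$ is a power of $p$, then $p\nmid C_n$.
\end{enumerate}

Given a {\it weight\/} $b=(b(0),b(1),\ldots)$, the {\it weighted Catalan numbers\/} are defined by
\begin{equation}\label{cf}
F(x)=\sum_{n\ge0}C_n^bx^n=\cfrac1{1-\cfrac{b(0)x}{1-\cfrac{b(1)x}{1-\cdots}}}\,.
\end{equation}
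Equivalently~\cite{fla}, $C_n^b$ is the sum over Dyck paths of length $2n$ of $b(h_1)\cdots b(h_n)$, where $h_i$ is the height at which the $i$th ascent starts. The weight $b=1$ gives $C_n$, and $b(h)=q^h$ gives the $q$-Catalan number $C_n(q)$. Just one path of length $2n$ reaches height $n$, so
\begin{equation}\label{tri}
C_n^b=b(0)b(1)\cdots b(n-1)+\bigl(\text{a polynomial in }b(0),\ldots,b(n-2)\bigr).
\end{equation}
Hence if no value of $b$ is divisible by $p$, then $C_1^b,\ldots,C_n^b$ modulo $p^k$ determine $b(0),\ldots,b(n-1)$ modulo $p^k$.

Postnikov and Sagan~\cite{ps} used a group action on binary trees to prove that $C_n^b$ and $C_n$ contain the same power of $2$ when $b(0)$ is odd and the $m$th differences of $b$ are divisible by $2^{m+1}$ for all $m\ge1$. Gao and Gu~\cite{gg} weakened this hypothesis, and a further weakening that they conjectured was disproved by Inagaki and Pramatarova~\cite{ip}. An~\cite{an} classified the integer polynomials with this $2$-adic property, proving a conjecture of Konvalinka~\cite{kon}.

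Less is known at odd primes. Konvalinka~\cite{kon} and Gao and Gu~\cite{gg} carried the group action over to $p$, but only by replacing $C_n^b$ with a weighted count of trees whose arity is a power of $p$. Gao and Gu also determined when $C_n^b$ is eventually periodic modulo an integer, which is never the case for $C_n$ modulo $p$. The paper~\cite{ps} ends by asking for weighted versions of the odd prime results of~\cite{ak,ds}, and points out that new techniques would be needed.

We answer this question for $p$-adically continuous weights. For polynomials, our main theorem leads to the following odd prime counterpart of An's classification.

\begin{theorem}\label{poly}
Let $b$ be a polynomial with integer coefficients. Then $\xi(C_n^b)=\xi(C_n)$ for all $n\ge0$ if and only if
\begin{enumerate}
\item $b(h)\equiv b(0)\not\equiv0\pmod p$ for all integers $h$,
\item $b(h)=b(-3-h)$, and
\item $p^2\nmid C_n^b$ for $(p+1)/2\le n\le p-2$.
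\end{enumerate}
The third condition follows from the first two if $p=3$ or $\deg b<p$.
\end{theorem}

For example, $1+p(h+1)(h+2)$ has the Catalan exponents, while $1+p^{100}h$ does not. The second condition has no counterpart at the prime $2$, and it is not a congruence. It does have a natural meaning. A Dyck path is a walk that avoids height $-1$, and reflection in that height carries the edge $\{h,h+1\}$ to the edge $\{-3-h,-2-h\}$.

Section~\ref{secmain} proves the main theorem. The two ingredients are an exact formula for $C_n^b$ when $b$ is constant modulo $p$, and a rigidity argument in characteristic $p$ which rules out all other weights. Section~\ref{secgen} shows what remains true for those other weights.

\section{The main theorem}\label{secmain}

We allow weights to take values in the ring $\Z_p$ of $p$-adic integers. A congruence between functions is meant to hold at every argument. Call $b$ {\it continuous\/} if, for each $k$, some power of $p$ is a period of $b$ modulo $p^k$. Such a weight extends uniquely to $\Z$ with the same periods, so we can define its {\it reflection\/}
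$$b^*(h)=b(-3-h).$$
Polynomials with integer coefficients are continuous, and their extension is the obvious one. Call $b$ {\it contracting\/} if
$$b(h+p^a)\equiv b(h)\pmod{p^{a+1}}\qquad\text{for all }a,h\ge0.$$
Let $(Sf)(h)=f(h+1)$ and $\Delta=S-1$. Expanding $S^{p^a}=(1+\Delta)^{p^a}$ shows that $b$ is contracting whenever $p^m\mid\Delta^mb$ for all $m\ge1$. So this class contains the direct analogue of the class considered in~\cite{ps}.

\begin{theorem}\label{main}
Let $b$ be a continuous weight and let $k\ge1$.
\begin{enumerate}
\item Suppose that no value of $b$ is divisible by $p$. There is a $K$ such that $p^K\mid C_n$ implies $p^k\mid C_n^b$ if and only if $b$ is constant modulo $p$ and $b\equiv b^*\pmod{p^k}$.
\item If $\xi(C_n^b)=\xi(C_n)$ for all $n$, then $b$ is a nonzero constant modulo $p$ and $b=b^*$.
\item Suppose that $b$ is contracting and $p\nmid b(0)$. Then
$$\min\{\xi(C_n^b),k\}=\min\{\xi(C_n),k\}\qquad\text{for all }n$$
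if and only if $b\equiv b^*\pmod{p^k}$. In particular, $\xi(C_n^b)=\xi(C_n)$ for all $n$ if and only if $b=b^*$.
\end{enumerate}
\end{theorem}

We begin with a standard estimate for differences.

\begin{lemma}\label{diff}
If $b$ is continuous, then $\Delta^mb\to0$ uniformly. If $b$ is contracting, then $p^{a+1}\mid\Delta^mb$ for $m\ge p^a$.
\end{lemma}

\begin{proof}
We have
$$\Delta^{p^a}=\sum_{j=1}^{p^a}(-1)^{p^a-j}\binom{p^a}{j}(S^j-1),$$
and the exponent of $p$ in $\binom{p^a}j$ is $a-\xi(j)$. If $b$ has period $p^c$ modulo $p^k$ and $a=c+k$, then every term annihilates $b$ modulo $p^k$. If $b$ is contracting, then $p^{\xi(j)+1}$ divides $(S^j-1)b$.
\end{proof}

The next result splits $C_n^b$ into a part that is even under reflection and a part that is odd. Its proof expands the solution of a discrete Riccati equation, a familiar device in the theory of Jacobi operators~\cite{tes}. The bookkeeping with differences follows~\cite{ps}.

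\begin{proposition}\label{formula}
Let $b$ be continuous with $b\equiv1\pmod p$. There are $e_j,o_j\in p\Z_p$, tending to $0$, such that for all $n\ge0$
\begin{equation}\label{split}
\begin{aligned}
b(-1)\,C_n^{b}&=C_nU(n)+4^nV(n),\\
b(-2)\,C_n^{b^*}&=C_nU(n)-4^nV(n),
\end{aligned}
\end{equation}
where
$$U(n)=1+\sum_{j\ge0}\frac{e_j}{C_j}\binom{n+1}{j+1},\qquad V(n)=\sum_{j\ge0}\frac{o_j}{4^j}\binom nj.$$
Each $C_n\binom{n+1}{j+1}/C_j$ is an integer. Moreover $V\equiv0\pmod{p^k}$ if and only if $b\equiv b^*\pmod{p^k}$.
\end{proposition}

\begin{proof}
Put $\beta=b-1$ and
$$r=(1-4x)^{-1/2},\qquad s=\frac{r-1}2=x+3x^2+\cdots,\qquad w=s(1+s)=\frac{x}{1-4x}.$$
Then $\Z_p[[x]]=\Z_p[[s]]$, $r^2=1+4w$, and $w=r^2x$. Consider the equation
\begin{equation}\label{ric}
(1+s)\gamma(h)-s\gamma(h+1)-w\gamma(h)\gamma(h+1)=\beta(h)\qquad(h\in\Z).
\end{equation}
It can be written $\gamma=\beta+s\Delta\gamma+(s+s^2)\,\gamma\cdot S\gamma$. So it has a unique solution $\gamma(h)=\sum_m\gamma_m(h)s^m$, over $\Z_p$ and also modulo each $p^k$, namely
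$$\gamma_0=\beta,\qquad \gamma_m=\Delta\gamma_{m-1}+\sum_{i+j\in\{m-1,\,m-2\}}\gamma_i\cdot S\gamma_j.$$
By induction and the rule $\Delta(fg)=\Delta f\cdot g+Sf\cdot\Delta g$, each $\gamma_m$ is an integer combination of products
\begin{equation}\label{prod}
\prod_{i=1}^{\ell}S^{c_i}\Delta^{m_i}\beta\qquad\text{with}\qquad m+2\le\sum_{i=1}^\ell(m_i+2).
\end{equation}
Every factor is divisible by $p$. By Lemma~\ref{diff}, a product that is nonzero modulo $p^k$ has $\ell$ and all the $m_i$ bounded in terms of $k$. Hence $\gamma_m\to0$ uniformly, and modulo $p^k$ each $\gamma(h)$ is a polynomial in $s$.

Now let $G(h)=(s+w\gamma(h))/r$, which is divisible by $x$. By~\eqref{ric},
$$G(h)\bigl(1-G(h+1)\bigr)=\frac{\bigl(s+w\gamma(h)\bigr)\bigl(1+s-w\gamma(h+1)\bigr)}{r^2}=b(h)x.$$
Iterating gives $G(-1)=b(-1)xF(x)$. Since $s/r=(1-\sqrt{1-4x})/2$, this says
\begin{equation}\label{Fgamma}
b(-1)F(x)=\sum_{n\ge0}C_nx^n+r\gamma(-1).
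\end{equation}
The power $s^m=((r-1)/2)^m$ is a $\Z[1/2]$-combination of the $w^j$ and $rw^j$ with $2j\le m$. We can therefore write
$$\gamma(-1)=\sum_{j\ge0}(e_j+o_jr)w^j,$$
where $e_j$ and $o_j$ are convergent $\Z_p$-combinations of the $\gamma_m(-1)$ with $m\ge2j$. They lie in $p\Z_p$ and tend to $0$. The binomial theorem gives
$$[x^n]\,rw^j=\binom{2n}n\frac{\binom nj}{\binom{2j}j}=\frac{C_n}{C_j}\binom{n+1}{j+1},\qquad [x^n]\,r^2w^j=4^{n-j}\binom nj.$$
The first of these is an integer because $r,w\in\Z[[x]]$. Substituting in~\eqref{Fgamma} proves the first line of~\eqref{split}.

For the second line, work modulo $p^k$ and let $\sigma$ be the substitution $s\mapsto-1-s$ on polynomials. It fixes $w$ and negates $r$. Applying $\sigma$ to~\eqref{ric} and replacing $h$ by $-3-h$ shows that $h\mapsto\sigma(\gamma(-2-h))$ solves~\eqref{ric} for the weight $b^*$. By uniqueness, passing from $b$ to $b^*$ replaces $\gamma(-1)$ by $\sigma(\gamma(-1))$, which amounts to negating the $o_j$. Since $b^*(-1)=b(-2)$ and $k$ is arbitrary, the second line follows.

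Finally, $2\cdot4^nV(n)=b(-1)C_n^b-b(-2)C_n^{b^*}$. This vanishes modulo $p^k$ if $b\equiv b^*$. Conversely, suppose it vanishes modulo $p^k$ for all $n$. Taking $n=0$ gives $b(-1)\equiv b(-2)$. So $C_n^b\equiv C_n^{b^*}$ for all $n$, and $b\equiv b^*$ by~\eqref{tri}.
\end{proof}

For instance, $b(h)=1+ph$ has $\gamma(h)\equiv p(h+s)\pmod{p^2}$, and so
$$C_n^b\equiv C_n+p\,\frac{4^n-(3n+1)C_n}2\pmod{p^2}.$$
The term $4^n$ would be negligible $2$-adically. At an odd prime it is a unit, and it dominates whenever $C_n$ is highly divisible.

To control $U$, we must compare $e_j$ with $C_j$.

\begin{lemma}\label{est}
Let $b$ be as in Proposition~\ref{formula}.
\begin{enumerate}
\item If $b$ is contracting, then $e_j/C_j\in p\Z_p$ for all $j$.
\item If $b\in\Z_p[h]$, then $e_j/C_j\in\Z_p$ for all $j$, and $e_j/C_j\in p\Z_p$ for $j\ge p-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove the same statements with $e_j$ replaced by a value of a product~\eqref{prod} for which $2j+2\le\sum(m_i+2)$.

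In the first case, let $a_i\ge1$ be least with $m_i<p^{a_i}$, and put $A=\sum a_i$. By Lemma~\ref{diff} and the fact that $p\mid\beta$, the product is divisible by $p^A$. Since $(X+1)+(Y+1)\le XY+1$ for $X,Y\ge3$, we have
$$2j+2\le\sum(p^{a_i}+1)\le p^A+1.$$
So $\xi(C_j)<A$ by (C1).

In the second case, $\Delta^m\beta$ is divisible by $m!$ as well as by $p$. Put $a_i=\max\{1,\lfloor m_i/p\rfloor\}$ and $A=\sum a_i$. Again the product is divisible by $p^A$. Now $m_i+2\le(2p+1)a_i$, so $2j\le(2p+1)A-2$. If $A\ge2$, this bound is less than $p^A$ unless $p=3$ and $A=2$. In the exceptional case $j\le6$, and none of $C_0,\ldots,C_6$ is divisible by $9$. So $\xi(C_j)<A$ whenever $A\ge2$. If $A=1$, then $j\le p-1$. Here $\xi(C_j)\le1$ by (C1), and $\xi(C_{p-1})=0$ by (C3).
\end{proof}

We turn to weights that need not be constant modulo $p$. For these we use the classical transfer matrix of a periodic continued fraction; see, for example,~\cite{tes}. Suppose that $b$ has period $d=2g+1\ge3$ and that no value of $b$ is divisible by $p$. Let $W_{i,j}$ be the sum of $\prod_{h\in I}(-b(h)x)$ over all subsets $I$ of $\{i,\ldots,j\}$ with no two consecutive elements. Thus $W_{i,j}=1$ for $j<i$, and $W_{i,j}=W_{i,j-1}-b(j)xW_{i,j-2}$ otherwise. This recursion gives
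$$M=\prod_{h=-1}^{d-2}\begin{pmatrix}0&b(h)x\\-1&1\end{pmatrix}
=\begin{pmatrix}-b(-1)xW_{1,d-3}&b(-1)xW_{1,d-2}\\-W_{0,d-3}&W_{0,d-2}\end{pmatrix},$$
where the factors are taken from left to right. We have $\det M=\Pi x^d$ with $\Pi=b(0)\cdots b(d-1)$. Put
\begin{gather*}
\tau=\operatorname{tr}M,\qquad D=\tau^2-4\Pi x^d,\qquad E=W_{0,d-3},\\
N=b(-1)W_{1,d-3}-b(-2)W_{0,d-4},\qquad H=1-2b(-1)xF(x).
\end{gather*}
Then $M_{21}=-E$ and $M_{22}-M_{11}=E+xN$, so that
\begin{equation}\label{disc}
D=(E+xN)^2-4EM_{12}.
\end{equation}

\begin{lemma}\label{per}
With this notation, the following hold.
\begin{enumerate}
\item We have $\deg\tau\le g$, $\deg N<g$, $\deg E=g$, and $\deg D=d$. The polynomials $\tau$, $E$, $D$ have constant term $1$, and the leading coefficients of $E$ and $D$ are prime to $p$.
\item We have $H=(\sqrt D-xN)/E$, where $\sqrt D$ has constant term $1$.
\item We have $N\equiv0\pmod{p^k}$ if and only if $b\equiv b^*\pmod{p^k}$.
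\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from the description of $W_{i,j}$. Note that only the subset $\{0,2,\ldots,d-3\}$ contributes to the coefficient of $x^g$ in $E$.

By~\eqref{cf} and periodicity, $G=b(-1)xF$ is fixed by the fractional linear map with matrix $M$. Thus $EG^2-(E+xN)G+M_{12}=0$. By~\eqref{disc}, $E+xN-2EG$ is a square root of $D$, and its constant term is $1$. This proves the second part.

The quotients $W_{1,d-3}/E$ and $W_{0,d-4}/E$ are the finite continued fractions of the form~\eqref{cf} with weights $b(0),\ldots,b(d-3)$ and $b(d-3),\ldots,b(0)$. The latter list is $b^*(0),\ldots,b^*(d-3)$. So $b\equiv b^*$ implies $N\equiv0$. Conversely, the coefficient of $x^n$ in $N/E$ is $b(-1)C_n^b-b(-2)C_n^{b^*}$ for $n\le d-2$. If these vanish modulo $p^k$, then $b(-1)\equiv b(-2)$, and~\eqref{tri} gives $b(h)\equiv b^*(h)$ for $0\le h\le d-3$. This covers a full period.
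\end{proof}

Two consequences of the first part will be used repeatedly. Since $d$ is odd, $\sqrt D$ is not a rational function modulo $p$. Also, if $\deg R<g$, then the coefficients of $R/E$ satisfy a recurrence of order $g$ that can be run in both directions. So modulo $p^k$ they are purely periodic, and if $g$ consecutive ones vanish then $R\equiv0$.

The last lemma is the rigidity statement.

\begin{lemma}\label{rigid}
Let $b$ be continuous, with no value divisible by $p$. If there is a $K\ge1$ such that $p^K\mid C_n$ implies $p\mid C_n^b$, then $b$ is constant modulo $p$.
\end{lemma}

\begin{proof}
Let $d\ge3$ be a power of $p$ that is a period of $b$ modulo $p$. We use Lemma~\ref{per} and work over an algebraic closure $\F$ of $\F_p$. Let $\partial_j$ be the Hasse derivative, defined on Laurent series by $\partial_jx^m=\binom mjx^{m-j}$. On polynomials it commutes with translation of the variable. If $Q>j$ is a power of $p$, it commutes with multiplication by $Q$th powers.

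Fix $i\ge1$, let $Q$ be a large power of $p$, and put $j=(Q+1)/2+i$. We claim that $\partial_jH=0$. Suppose $p\nmid\binom mj$. By Lucas's theorem, each base $p$ digit of $m$ is at least the corresponding digit of $j$. So whenever $2i+1<p^a\le Q$, we have
$$(m\bmod p^a)\ge(j\bmod p^a)=\frac{p^a+1}2+i.$$
Every such $a$ is counted in Theorem~\ref{kummer} for $n=m-1$. As $Q$ is large, $p^K\mid C_{m-1}$. So the coefficient of $x^m$ in $H$ vanishes, which proves the claim.

Apply $\partial_j$ to the identity
$$E^QH=(\sqrt D)^{-Q}D^{(Q+1)/2}E^{Q-1}-xNE^{Q-1}.$$
Since $(\sqrt D)^{-Q}$ is not rational, we obtain the polynomial identity
\begin{equation}\label{hasse}
\partial_j\bigl(D^{(Q+1)/2}E^{Q-1}\bigr)=0.
\end{equation}
Because $D$ has odd degree, it has a root $x_0\ne0$ of odd multiplicity. Put $u=x-x_0$ and write $D/E^2=u\Phi^2$ with $\Phi=\sum_l\phi_lu^l\in\F((u))$. Then
$$D^{(Q+1)/2}E^{Q-1}=(\Phi E^2)^Q\,u^{(Q+1)/2}\Phi.$$
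So~\eqref{hasse} says that $\partial_j$, taken with respect to $u$, annihilates $u^{(Q+1)/2}\Phi$. The constant term of this derivative is $\phi_i$. Hence $\phi_i=0$ for every $i\ge1$, and $\Phi$ is a polynomial in $1/u$.

Since $u(E\Phi)^2=D$, the rational function $E\Phi$ is a polynomial of degree $g$. Write $x_0=1/(4c)$ and rescale $E\Phi$ to a polynomial $Y$ with $Y(0)=1$. We have shown that
$$\tau^2-4\Pi x^d=(1-4cx)Y^2$$
and that $Y/E$ has no finite pole other than $x_0$.

To solve this equation, substitute $x=t/(c(1+t)^2)$, so that $1-4cx=(1-t)^2/(1+t)^2$. The expressions
$$y_\pm=(1+t)^d\tau\pm(1-t)(1+t)^{d-1}Y$$
are polynomials in $t$, and $y_+y_-=4\Pi c^{-d}t^d$. As $y_+(0)=2$, it follows that $y_+=2$ and $y_-=2\kappa t^d$ for some constant $\kappa$. Therefore
$$(1-t)(1+t)^{d-1}Y=1-\kappa t^d.$$
Setting $t=1$ gives $\kappa=1$. Since $d$ is a power of $p$, we have $1-t^d=(1-t)^d$, and so $Y=(1-4cx)^g$.

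Every root of $E$ is either $x_0$ or a root of $Y$. Hence $E=Y$, and
$$H=\sqrt{1-4cx}-xN/E.$$
The coefficient of $x^{n+1}$ in $\sqrt{1-4cx}$ is $-2c^{n+1}C_n$. So the coefficient of $x^n$ in $N/E$ vanishes whenever $p^K\mid C_n$, and (C2) forces $N=0$. Thus $b(-1)C_n^b=c^{n+1}C_n$ in $\F$ for all $n$. Taking $n=0$ gives $c=b(-1)$, and then~\eqref{tri} gives $b\equiv c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Dividing $b$ by a $p$-adic unit changes none of the conditions. So whenever $b$ is a nonzero constant modulo $p$, we may assume that $b\equiv1$.

By Lemma~\ref{rigid}, we may make this assumption in both directions of the first part. Choose $J$ such that $p^k\mid e_j$ for $j>J$, and put $K_0=k+\max_{j\le J}\xi(C_j)$. If $p^{K_0}\mid C_n$, then $p^k\mid C_nU(n)$. Indeed, the terms with $j>J$ are integer multiples of $e_j$, and the remaining terms are covered by the choice of $K_0$. For such $n$, equation~\eqref{split} becomes
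$$b(-1)C_n^b\equiv4^nV(n)\pmod{p^k}.$$
Modulo $p^k$, the function $V$ is a finite combination of binomial coefficients $\binom nj$, so it is periodic. By (C2), a suitable $K$ exists if and only if $V\equiv0\pmod{p^k}$. By Proposition~\ref{formula}, this holds if and only if $b\equiv b^*\pmod{p^k}$.

For the second part, suppose that $p$ divides some value of $b$. Then the fraction~\eqref{cf} terminates modulo $p$, so $C_n^b$ is eventually periodic modulo $p$. This contradicts (C2) and (C3). Hence the first part applies, with $K=k$, for every $k$.

In the third part, $b$ is a nonzero constant modulo $p$, and necessity follows from the first part. Conversely, if $b\equiv b^*\pmod{p^k}$, then $b(-1)C_n^b\equiv C_nU(n)\pmod{p^k}$. By Lemma~\ref{est}, $U(n)$ is a unit, which completes the proof.
\end{proof}

The proof gives more for an arbitrary contracting weight $b\equiv1\pmod p$. By~\eqref{split}, $\xi(C_n^b)$ is the smaller of $\xi(C_n)$ and $\xi(V(n))$ whenever these two differ.

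\begin{proof}[Proof of Theorem~\ref{poly}]
Necessity follows from Theorems~\ref{main} and~\ref{kummer}. Conversely, assume the three conditions and divide $b$ by $b(0)$. Then $V=0$, so
$$\xi(C_n^b)=\xi(C_n)+\xi(U(n)).$$
By Lemma~\ref{est}, $U(n)\in\Z_p$ and
$$U(n)\equiv1+\sum_{j=0}^{p-2}\frac{e_j}{C_j}\binom{n+1}{j+1}\pmod p.$$
The right side depends only on $n$ modulo $p$. So it is enough to show that $U(n)$ is a unit for $0\le n<p$. If $p\nmid C_n$, this follows from $C_n^b\equiv C_n\pmod p$. Otherwise $(p+1)/2\le n\le p-2$ and $\xi(C_n)=1$, so it follows from the third condition.

For $p=3$ the third condition is empty. If $\deg b<p$, the first condition makes every coefficient of $b-b(0)$ divisible by $p$. So $b$ is contracting and Theorem~\ref{main} applies.
\end{proof}

The third condition cannot be dropped in general. For $p=5$, the weight $1+(h-1)h(h+1)(h+2)(h+3)(h+4)$ satisfies the first two, but $C_3^b=725=5^2\cdot29$ while $C_3=5$.

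Postnikov and Sagan showed that $C_n(q)$ and $C_n$ contain the same power of $2$ when $q\equiv1\pmod4$. At an odd prime the corresponding statement fails, but it holds for a different statistic.

\begin{corollary}
Let $q\equiv1\pmod p$.
\begin{enumerate}
\item We have $\min\{\xi(C_n(q)),k\}=\min\{\xi(C_n),k\}$ for all $n$ if and only if $p^k\mid q-1$.
\item If $b(h)=q^{\binom{h+2}2}$, then $\xi(C_n^b)=\xi(C_n)$ for all $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both weights are contracting, since $q^{p^a}\equiv1\pmod{p^{a+1}}$. The congruence $q^h\equiv q^{-3-h}\pmod{p^k}$ holds for all $h$ if and only if $p^k\mid q-1$. The second weight equals its reflection.
\end{proof}

\section{Weights that vary modulo $p$}\label{secgen}

In this section $b$ is any continuous weight with no value divisible by $p$. Let $d=2g+1\ge3$ be a power of $p$ that is a period of $b$ modulo $p$. For an integer polynomial we can take $d=p$. Form $\tau=\sum_{i=0}^g\tau_ix^i$, $D$, $E$, $N$ from a $d$-periodic weight congruent to $b$ modulo $p$.

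By Lemma~\ref{rigid}, the Catalan pattern of zeros is lost unless $b$ is constant modulo $p$. But for symmetric weights a linear relation holds on the blocks ending just below the powers of $p$. When $b=1$, the proof of Lemma~\ref{rigid} gives $\tau\equiv1$, and the relation says that these are blocks of zeros.

\begin{theorem}\label{blocks}
We have $b\equiv b^*\pmod p$ if and only if, for every power $Q$ of $p$,
$$\sum_{i=0}^g\tau_i\,C^b_{n-iQ}\equiv0\pmod p\qquad\text{for}\quad\frac{dQ+1}2\le n\le dQ-2.$$
\end{theorem}

\begin{proof}
Work over $\F_p$. The sum is a unit times the coefficient of $x^{n+1}$ in $\tau(x^Q)H=\tau^QH$. Since $\sqrt D\equiv\tau\pmod{x^d}$, Lemma~\ref{per} gives
$$\tau^QH\equiv\frac{D^{(Q+1)/2}-xN\tau^Q}{E}\pmod{x^{dQ}}.$$
The right side is a polynomial of degree $(dQ+1)/2$ plus $R/E$, for some $R$ with $\deg R<g$. So the relations hold if $R=0$. For $Q\ge p$ there are at least $g$ consecutive relations, so they hold only if $R=0$.

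Modulo $E$ we have $D\equiv(xN)^2$ by~\eqref{disc}, and $xN\equiv M_{22}-M_{11}$. Hence
$$R\equiv xN(xN-\tau)^Q\equiv xN(-2M_{11})^Q\pmod E.$$
Both $x$ and $M_{11}$ are invertible modulo $E$, because $E(0)=1$ and $M_{11}M_{22}\equiv\Pi x^d$. So $R=0$ if and only if $N=0$. Now apply the third part of Lemma~\ref{per}.
\end{proof}

Theorem~\ref{kummer} implies that $p^k\mid C_n$ for {\it almost all\/} $n$, that is, outside a set of density zero. We now ask which weights share this property. Call a power series {\it sparse\/} modulo $p^k$ if almost all its coefficients are divisible by $p^k$. Sparseness is preserved by addition, multiplication by a polynomial, differentiation, and the substitution $x\mapsto x^Q$.

\begin{theorem}\label{density}
Let $k\ge1$.
\begin{enumerate}
\item If $b\not\equiv b^*\pmod{p^k}$, then the $n$ with $p^k\nmid C_n^b$ have positive lower density.
\item If $b\equiv b^*\pmod{p^k}$ and $D^{-1/2}$ is sparse modulo $p$, then $p^k\mid C_n^b$ for almost all $n$.
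\item Suppose that $D$ is squarefree modulo $p$. Then $p^k\mid C_n^b$ for almost all $n$ if and only if $b\equiv b^*\pmod{p^k}$ and $D^{-1/2}$ is sparse modulo $p$.
\end{enumerate}
\end{theorem}

The proof uses the section operators from the theory of automatic sequences, as in~\cite{ry}. Related density results for Motzkin numbers were obtained by Kohen~\cite{koh}. For a power $Q$ of $p$ and $0\le c<Q$, let
$$\Lambda_{c,Q}\Bigl(\sum a_nx^n\Bigr)=\sum a_{Qn+c}x^n.$$
Each of these is a composite of operators $\Lambda_{c',p}$.

Denef and Lipshitz~\cite{dl} proved that if $f\in\Z_p[[x]]$ is algebraic over $\Q_p(x)$, then only finitely many of the series $\Lambda_{c,Q}f$ are distinct modulo $p^k$. So there is an $L$ such that each of them that is nonzero modulo $p^k$ has a nonzero coefficient of index less than $L$. Let $\theta(Q)$ be the proportion of $c$ for which $\Lambda_{c,Q}f\not\equiv0\pmod{p^k}$. Then
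\begin{equation}\label{count}
\#\{n<LQ:\ p^k\nmid[x^n]f\}\ge\theta(Q)\,Q.
\end{equation}

We also need to know how these operators act on half-integer powers of $D$. Write $D^p=D(x^p)+pR$. For $m\ge0$, the binomial theorem gives
$$D^{-m-1/2}=D^{(p-1)(m+1/2)}\bigl(D(x^p)+pR\bigr)^{-m-1/2}\equiv P\cdot D(x^p)^{-m-k+1/2}\pmod{p^k}$$
for some polynomial $P$. Hence, for any series $f$,
\begin{equation}\label{closed}
\Lambda_{c,p}\bigl(fD^{-m-1/2}\bigr)\equiv\Lambda_{c,p}(fP)\cdot D^{-m-k+1/2}\pmod{p^k}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{density}]
Choose a weight congruent to $b$ modulo $p^k$ whose period is $de$, where $e$ is a power of $p$. Denote the objects attached to it by $\hat M$, $\hat D$, $\hat E$, $\hat N$, $\hat H$. Modulo $p^k$, the coefficient of $x^{n+1}$ in $\hat H$ is a unit times $C_n^b$.

For the first part, work modulo $p^k$, and call a series rational if its coefficients are eventually periodic. By Lemma~\ref{per} and~\eqref{closed}, applied to $\hat D$, we have
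$$\Lambda_{c,Q}\hat H\equiv f\hat D^{-m-1/2}-\Lambda_{c,Q}(x\hat N/\hat E)$$
for some $m$ and some rational $f$. If the left side vanishes, then so do both terms on the right. Otherwise $f\not\equiv0$, and dividing by the largest power of $p$ that divides $f$ would show that $\sqrt{\hat D}$ is rational modulo $p$.

By Lemma~\ref{per}, $\hat N\not\equiv0$. So the coefficients of $x\hat N/\hat E$ of positive index have some period $p^aT$ with $p\nmid T$, and the one at some index $n_0$ is nonzero. If $Q\ge p^a$ and $c\equiv n_0\pmod{p^a}$, then $Qn+c\equiv n_0\pmod{p^aT}$ for some $n\ge1$. For these $c$, then, $\Lambda_{c,Q}\hat H\not\equiv0$. Thus $\theta(Q)\ge p^{-a}$ for all large $Q$, and~\eqref{count} gives positive lower density.

For the second part, let $\cM$ be the set of series $PD^{-m-1/2}$ with $P\in\Z_p[x]$ and $m\ge0$. We show by induction on $k$ that every member of $\cM$ is sparse modulo $p^k$. For $k=1$ this follows from
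$$D^{-m-1/2}\equiv D^{(Q-1)/2-m}\,D(x^Q)^{-1/2}\pmod p,$$
where $Q$ is a power of $p$ greater than $2m$. Now let $k>1$ and $f\in\cM$. Since $f$ is sparse modulo $p$, inequality~\eqref{count} for the modulus $p$ shows that the proportion $\theta(Q)$ of $c$ with $\Lambda_{c,Q}f\not\equiv0\pmod p$ tends to $0$. For every other $c$, equation~\eqref{closed} gives $\Lambda_{c,Q}f\equiv pf_1\pmod{p^k}$ with $f_1\in\cM$, and $f_1$ is sparse modulo $p^{k-1}$ by induction. So the coefficients of $f$ not divisible by $p^k$ have upper density at most $\theta(Q)$ for every $Q$. This completes the induction.

It remains to see that $\hat H$ is congruent modulo $p^k$ to a member of $\cM$. Since $\hat N\equiv0$, Lemma~\ref{per} and~\eqref{disc} give
$$\hat H\equiv(\hat E-4\hat M_{12})\,\hat D^{-1/2}\pmod{p^k}.$$
Modulo $p$ we have $\hat M\equiv M^e$. The discriminant $D$ is the square of the difference of the eigenvalues of $M$, and $e$ is a power of $p$, so $\hat D=D^e+pR_1$ for a polynomial $R_1$. Since $e$ is odd, the binomial expansion of $\hat D^{-1/2}$ lies in $\cM$ modulo $p^k$.

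For the third part, we need only show that if $p\mid C_n^b$ for almost all $n$, then $D^{-1/2}$ is sparse modulo $p$. Work over $\F_p$. By the first part $N=0$, so $\sqrt D=EH$ is sparse, and so is its derivative. Thus $D\cdot D^{-1/2}$ and $D'\cdot D^{-1/2}$ are sparse. As $D$ and $D'$ are coprime, $D^{-1/2}$ is sparse too.
\end{proof}

For the prime $3$ the condition on $D$ always holds, which gives a complete answer.

\begin{corollary}\label{three}
Let $b$ be a polynomial with integer coefficients and no root modulo $3$, and let $k\ge1$. Then $3^k\mid C_n^b$ for almost all $n$ if and only if $b(h)\equiv b(-3-h)\pmod{3^k}$ for all $h$.
\end{corollary}

\begin{proof}
By Theorem~\ref{density}, it suffices to show that $D^{-1/2}$ is sparse modulo $3$. Here $d=3$ and $\tau=1-(b(0)+b(1)+b(2))x$. Replacing $b$ by $-b$ if necessary, we may assume that the residues of $b(0),b(1),b(2)$ are either $1,1,1$ or a permutation of $1,1,-1$.

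In the first case $D\equiv1-4x^3$. So $D^{-1/2}\equiv\sum\binom{2n}nx^{3n}$, which is sparse.

In the second case $D\equiv1+x+x^2+x^3$. Represent the series $(u+vx)D^{-1/2}$ by the pair $(u,v)$. Since $D^{-1/2}\equiv D\cdot D(x^3)^{-1/2}$, the operators $\Lambda_{0,3}$, $\Lambda_{1,3}$, $\Lambda_{2,3}$ send $(u,v)$ to
$$(u,u+v),\qquad(u+v,v),\qquad(u+v,0),$$
respectively. Applying the operators indexed by $2,0,0,2$ in succession sends every pair to $(0,0)$. So the coefficient of $x^n$ in $D^{-1/2}$ vanishes whenever the ternary expansion of $n$ contains $2002$. This is true of almost all $n$.
\end{proof}

For example, if $b(h)=h^2+3h+4$, then each power of $3$ divides almost all the $C_n^b$, although $b$ is not constant modulo $3$.

\section{An open problem}

Let $b$ be an integer polynomial with no root modulo $p$ such that $b=b^*$, and suppose that $D$ is squarefree modulo $p$. Theorem~\ref{density} reduces the question of whether each power of $p$ divides almost all the $C_n^b$ to the sparseness of one series modulo $p$. Is $D^{-1/2}$ always sparse in this situation? It is for $p=3$, by the proof of Corollary~\ref{three}, but we do not know the answer for $p\ge5$.

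A proof would have to use more than the fact that $D$ is squarefree of odd degree. Over $\F_3$, the polynomial $P=1+x-x^5$ has both properties. Its three exponents are distinct modulo $3$, so each $\Lambda_{c,3}$ sends a series of the form $\pm x^iP^{-1/2}$ to another series of that form. By~\eqref{count}, $P^{-1/2}$ is not sparse.

\end{document}
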